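\documentclass[reqno, 11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{The complexity of ill-distributed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S \subseteq [N]^d$ occupy $\ll p^{\kappa}$ residue classes for every prime $p$, with $0\le\kappa<d$. We prove that a polynomial of degree $\ll (\log N)^{\kappa/(d-\kappa)}$ vanishes on all of $S$, and that this exponent is optimal for every integer $\kappa$. For integers $\kappa\ge1$ and $(\log N)^C\le X\le N$, the degree drops to $(\log N/\log X)^{\kappa/(d-\kappa)}$ once a variety of dimension $\kappa-1$ and degree $X$ is discarded, and to $(\log N/\log X)^{1/(d-\kappa)}$ once $N^{\kappa-1}X$ points are discarded. These last two bounds are sharp up to constants.
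\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a large integer, put $[N]=\{1,\ldots,N\}$, and write $\nu_p(S)$ for the number of residue classes mod $p$ occupied by a set $S$ of integer points. The subject of this paper is the structure of those $S\subseteq[N]^d$ for which
\begin{equation}
\label{hyp}
\nu_p(S)\le \alpha p^{\kappa}\quad\text{for every prime }p,
\end{equation}
where $0\le\kappa<d$ and $\alpha\ge1$ are fixed real numbers. All implied constants may depend on $d$, $\kappa$ and $\alpha$. The basic examples come from algebraic varieties of small degree, and the inverse sieve problem (see \cite{HV,W1}) asks to what extent they account for every such set. We measure algebraic structure as Walsh does in \cite{W2}.

\begin{definition}[Complexity]
A nonzero polynomial with integer coefficients is of complexity at most $C$ when its degree does not exceed $C$ and none of its coefficients exceeds $N^C$ in absolute value.
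\end{definition}

For $d=1$, Gallagher's larger sieve \cite{Ga} gives $|S|\ll(\log N)^{\kappa/(1-\kappa)}$. In higher dimensions two results are known. The first requires $\kappa=k$ to be an integer and $|S|\gg N^{k-1+\eta}$, and provides a polynomial of complexity $O_{\eta,\varepsilon}(1)$ vanishing on $(1-\varepsilon)|S|$ points of $S$. It is due to Helfgott and Venkatesh \cite{HV} for $d=2$ and to Walsh \cite{W1} in general. The second, also due to Walsh \cite[Theorems 1.2 and 1.3]{W2}, applies to every $\kappa$ and $S$, and provides a polynomial of complexity $\ll_{\varepsilon}(\log N)^{\kappa/(d-\kappa)}$ vanishing on $(1-\varepsilon)|S|$ points. These theorems were extended to global fields, with bounds of the same shape, by Menconi, Paredes and Sasyk \cite{MPS} and by Paredes \cite{Pa} respectively.

We begin by removing the exceptional set from the second result.

\begin{theorem}
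\label{all}
If $S\subseteq[N]^d$ satisfies \eqref{hyp}, then some nonzero $P\in\Z[x_1,\ldots,x_d]$ of complexity $\ll(\log N)^{\frac{\kappa}{d-\kappa}}$ vanishes at every point of $S$. It is enough to assume \eqref{hyp} for the primes in $[Q,2Q]$, where $Q=\tau(\log N)^{\frac{d}{d-\kappa}}$ and $\tau=\tau(d,\kappa,\alpha)$.
\end{theorem}

It was observed in \cite{W2} that the exponent $\frac{\kappa}{d-\kappa}$ would be optimal if the one-dimensional bound above were sharp, which is not expected. We show that for integer $\kappa$ the exponent is optimal unconditionally.

\begin{theorem}
\label{lower}
Let $0\le\kappa<d$ and $k=\lfloor\kappa\rfloor$. For every large $N$ there is a nonempty $S\subseteq[N]^d$, with $\nu_p(S)\le p^{\kappa}$ for all $p$, such that for every $\varepsilon>0$ any nonzero polynomial vanishing on at least $\varepsilon|S|$ points of $S$ has degree
$$\gg\varepsilon\,(\log N)^{\frac{\kappa}{d-k}}(\log\log N)^{-\frac{k}{d-k}}.$$
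\end{theorem}

For integer $\kappa$ the two theorems differ by a power of $\log\log N$. Our main result shows that only a lower-dimensional part of $S$ can be responsible for this difference, and it gives the exact order of the complexity of the rest. Here and below, the degree of an algebraic subset of $\CC^d$ is the sum of the degrees of all its irreducible components.

\begin{theorem}
\label{structure}
There is $C=C(d)$ for which the following holds. Let $S\subseteq[N]^d$ satisfy \eqref{hyp} with $\kappa=k$ a positive integer, and let $(\log N)^C\le X\le N$. Then $S\subseteq V\cup Z$ for algebraic sets $V$ and $Z$ with
$$\dim V\le k,\quad \deg V\ll\left(\frac{\log N}{\log X}\right)^{k},\qquad \dim Z\le k-1,\quad \deg Z\le X.$$
In particular, a polynomial of complexity $\ll(\log N/\log X)^{\frac{k}{d-k}}$ vanishes on $S\setminus Z$.
\end{theorem}

The set $Z$ contains at most $N^{k-1}X$ points of $[N]^d$. If we only ask for this bound on the number of exceptions, the exponent can be divided by $k$.

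\begin{theorem}
\label{size}
Under the hypotheses of Theorem \ref{structure}, all but at most $N^{k-1}X$ points of $S$ lie on an algebraic set of dimension at most $k$ and degree $\ll\log N/\log X$. In particular, a polynomial of complexity
$$\ll\left(\frac{\log N}{\log X}\right)^{\frac{1}{d-k}}$$
vanishes at all but at most $N^{k-1}X$ points of $S$.
\end{theorem}

The bounds of Theorems \ref{structure} and \ref{size} are attained, up to constants, for all $d$ and $k$ and all $X$ up to a small power of $N$ (Examples \ref{sharp1} and \ref{sharp2}). For larger $X$ they are $O(1)$. At one end of the range, Theorem \ref{size} lowers the bound $(\log N)^{k/(d-k)}$ of \cite{W2} to $(\log N/\log\log N)^{1/(d-k)}$ whenever $|S|\ge N^{k-1}(\log N)^{C+1}$. At the other, the choice $X=N^{\eta}$ gives the theorem of \cite{HV,W1} with the optimal complexity $O(\eta^{-1/(d-k)})$, and with $N^{k-1+\eta}$ exceptions in place of $\varepsilon|S|$.

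Two questions are left open. For nonintegral $\kappa$ we do not determine the best exponent, which by the above lies between $\frac{\kappa}{d-\lfloor\kappa\rfloor}$ and $\frac{\kappa}{d-\kappa}$. For integral $\kappa$ we do not know whether the factor $\log\log N$ can be saved when nothing is discarded. By the product construction of \cite[Example 2.3]{W2}, any bound of smaller order in Theorem \ref{all} would improve the larger sieve for subsets of $[N]$ occupying $\ll p^{\kappa/d}$ classes.

Where \cite{W2} samples points of $S$ at random, we bound the rank of the matrix of values of monomials on $S$. The tool for this is the determinant method of Bombieri and Pila \cite{BP}, which was brought to the present problem in \cite{HV}. We use it in the $p$-adic form of Heath-Brown \cite{HB} and, following Salberger \cite{Sa}, with many primes at once. One dyadic range of primes gives Theorem \ref{all}, and this places $S$ on a $k$-dimensional variety of polylogarithmic degree. For primes much larger than that degree, nearly all points of the reduced variety are smooth, so each further dyadic range of primes makes the same contribution to the determinant. This is the source of the factor $\log X$. For Theorem \ref{size} we apply the same estimate to well-chosen plane sections.

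Section \ref{examples} contains the examples and the proof of Theorem \ref{lower}. Theorems \ref{all}, \ref{structure} and \ref{size} are proved in Sections \ref{pfall}, \ref{pfstructure} and \ref{pfsize}.

\section{Some ill-distributed sets of high complexity}
\label{examples}

From now on we write $L=\log N$ and take $N$ large in terms of $d$, $\kappa$ and $\alpha$. In this section $k=\lfloor\kappa\rfloor$ and $m=d-k$, and coordinates are numbered from $0$ to $d-1$. Our sets lie on translates of a $k$-dimensional subtorus of $(\CC^*)^d$. They extend to all dimensions the planar construction of \cite[Example 2.5]{W2}, which uses the graph of a monomial of high degree. The translates will be indexed by the following explicit version of \cite[Example 2.1]{W2}.

\begin{example}[Subset sums]
\label{one}
For each $0\le\theta<1$ there is a set $B$ of positive integers not exceeding $N^{1/2}$, with $L^{\theta}\ll|B|\le L$ and $\nu_p(B)\le p^{\theta}$ for all $p$. If $\theta=0$ take $B=\{1\}$. Otherwise let $J$ be the largest integer with $2^{J/\theta}\le L/4$, and put
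$$q_j=2^j\prod_{p<2^{j/\theta}}p,\qquad B=\Big\{1+\sum_{j\in I}q_j: I\subseteq[J]\Big\}.$$
Since $2q_j$ divides $q_{j+1}$, we have $|B|=2^J$ and $\max B\le2q_J\le 2^{J+1}4^{L/4}\le N^{1/2}$. A prime $p$ divides all but at most $\theta\log_2p$ of the $q_j$, so $\nu_p(B)\le p^{\theta}$.
\end{example}

\begin{example}[Translates of a subtorus]
\label{torus}
We need a matrix of exponents whose rows satisfy no small linear relation, that is, a matrix for which Siegel's lemma is sharp. Given a positive integer $t$, set
$$v_{ij}=\binom{i}{j}\binom{d-1-i}{k-1-j}t^{i-j}\qquad(0\le i<d,\ 0\le j<k).$$
These numbers vanish unless $0\le i-j\le m$. Hence they are nonnegative integers, and $\sum_jv_{ij}\le2^dt^m$. They have the following property.
\begin{enumerate}
\item[$(*)$] If $n\in\Z^d$ is nonzero and $\sum_in_iv_{ij}=0$ for all $j$, then the first nonzero coordinate of $n$ has index less than $m$ and is divisible by $t^k$.
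\end{enumerate}
This is trivial for $k=0$. For $k\ge1$, the equations say that all partial derivatives of order $k-1$ of the form $g(z,w)=\sum_in_iz^iw^{d-1-i}$ vanish at $(t,1)$. By Euler's identity so do those of lower order. Thus $g(z,1)$ is $(z-t)^k$ times an integer polynomial of degree less than $m$, and $(*)$ follows on comparing the terms of lowest degree.

Now let $M$ be an integer with $L^{d+2}\le M\le N^{2^{-d-1}}$. Take $B$ from Example \ref{one} with $\theta=(\kappa-k)/m$, and choose
$$t=\left\lfloor\left(\frac{L}{2^{d+1}\log M}\right)^{1/m}\right\rfloor\ge1.$$
For $a=(a_0,\ldots,a_{m-1})\in B^m$ and $u=(u_0,\ldots,u_{k-1})\in[M]^k$ define
$$\phi(a,u)=\Big(a_i\prod_{j}u_j^{v_{ij}}\Big)_{0\le i<d},$$
where $a_i=1$ for $i\ge m$. Let $S_M$ be the image of $\phi$. Our choice of $t$ gives $S_M\subseteq[N]^d$, and
$$\nu_p(S_M)\le\nu_p(B)^mp^k\le p^{\kappa}$$
for every $p$. By $(*)$ the last $k$ rows of $(v_{ij})$ are linearly independent. The last $k$ coordinates of $\phi(a,u)$ therefore determine $u$, and so $\phi$ is injective.
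\end{example}

Theorem \ref{lower} is the case $M=\lceil L^{d+2}\rceil$ of the next proposition.

\begin{proposition}
\label{lowerM}
A nonzero complex polynomial that vanishes on at least $\varepsilon|S_M|$ points of $S_M$ has degree $\gg\varepsilon L^{\kappa/m}(\log M)^{-k/m}$.
\end{proposition}

\begin{proof}
Let $P=\sum_nc_nx^n$ be such a polynomial, and let $E$ be its degree. Grouping its monomials according to the vector $\chi=(\sum_in_iv_{ij})_j$, we write
$$P(\phi(a,u))=\sum_{\chi}P_{\chi}(a)u^{\chi}.$$
Fix a $\chi$ whose group is nonempty. By $(*)$, two exponents in this group first differ at an index less than $m$, and there they differ by a multiple of $t^k$. It follows that $P_{\chi}\neq0$. It also follows that, once $n_0,\ldots,n_{i-1}$ are given, the exponent $n_i$ takes at most $s+1$ values in the monomials of $P_{\chi}$, where $s=\lfloor E/t^k\rfloor$.

A nonzero polynomial in $m$ variables with this property vanishes on a proportion at most $ms/|B|$ of $B^m$. Indeed, expand it in powers of $a_0$. Any one of the nonzero coefficients has the same property, so by induction it vanishes on a proportion at most $(m-1)s/|B|$ of $B^{m-1}$. At every other point of $B^{m-1}$ we are left with a nonzero polynomial in $a_0$ with at most $s+1$ terms. This has at most $s$ positive roots, by Descartes' rule of signs applied to its real or imaginary part.

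If $P_{\chi}(a)\ne0$, then $P(\phi(a,\cdot))$ is a nonzero polynomial of degree at most $2^dt^mE$. By the Schwartz--Zippel lemma it vanishes on a proportion at most $2^dt^mE/M$ of $[M]^k$. Since $M\ge2^dt^d|B|$, we obtain
$$\varepsilon\le\frac{mE}{t^k|B|}+\frac{2^dt^mE}{M}\le\frac{(m+1)E}{t^k|B|}.$$
Finally, $t^k|B|\gg(L/\log M)^{k/m}L^{(\kappa-k)/m}$.
\end{proof}

In the last two examples $\kappa=k\ge1$ and $L^{d+2}\le X\le N^{2^{-d-3}}$.

\begin{example}[Sharpness of Theorem \ref{structure}]
\label{sharp1}
Take $M=\lceil X^2\rceil$, and suppose that $S_M\subseteq V\cup Z$ with $\dim V\le k$, $\dim Z\le k-1$ and $\deg Z\le X$. The projection of $Z$ to the last $k$ coordinates lies on a hypersurface of degree at most $X$. These coordinates of $\phi$ are multiplicatively independent monomials of degree at most $L$, so the equation of the hypersurface pulls back to a nonzero polynomial in $u$ of degree at most $LX\le M/2$. Hence $Z$ contains at most half of $S_M$. By Proposition \ref{lowerM}, every nonzero polynomial vanishing on $S_M\setminus Z$ has degree $\gg(L/\log X)^{k/m}$. Lemma \ref{siegel} below then gives $\deg V\gg(L/\log X)^k$.
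\end{example}

\begin{example}[Sharpness of Theorem \ref{size}]
\label{sharp2}
Let $S'\subseteq[N]^{m+1}$ be the set of Example \ref{torus} in dimension $m+1$, with exponent $1$ and $M=\lceil4X\rceil$. Then $S=[N]^{k-1}\times S'$ satisfies $\nu_p(S)\le p^k$ and $|S|\ge4N^{k-1}X$. Suppose that $P\ne0$ has degree at most $N/2$ and vanishes at all but $N^{k-1}X$ points of $S$. The polynomial $P(b,\cdot)$ is nonzero for at least half of the $b\in[N]^{k-1}$, and for one of these $b$ it vanishes on at least half of $S'$. Proposition \ref{lowerM} gives $\deg P\gg(L/\log X)^{1/m}$. By Lemma \ref{siegel}, the degree of the algebraic set in Theorem \ref{size} cannot be lowered either.
\end{example}

\section{The proof of Theorem \ref{all}}
\label{pfall}

\subsection{Notation}

We write $\F_p$ for the field with $p$ elements, $\Z_p$ for the $p$-adic integers, and $Z(F)$ for the complex zero set of a polynomial $F$. Irreducibility is always over $\CC$. Exponents written $O(1)$ depend only on $d$. For a set $S$, we let $h_S(D)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $D$.

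We use some standard facts about degrees. B\'ezout's inequality states that $\deg(V\cap W)\le\deg V\deg W$, and the closure of a linear image of $V$ has degree at most $\deg V$ (see \cite{He}). If $\dim V\le j$, then $V$ has at most $n^j\deg V$ points in any product of sets of size $n$. Moreover, Chardin's bound \cite{Ch}, applied to each component, gives in this case
\begin{equation}
\label{chardin}
h_V(D)\le\binom{D+j}{j}\deg V.
\end{equation}

\subsection{Two lemmas}

The first lemma turns a bound for $h_S(D)$ into a polynomial of low complexity.

\begin{lemma}
\label{siegel}
Let $S\subseteq[N]^d$ and let $D$ be a positive integer with $h_S(D)\le\frac12\binom{D+d}{d}$. Then a polynomial of complexity at most $(d+1)D$ vanishes on $S$. In particular, if $S$ lies on an algebraic set of dimension at most $k<d$ and degree at most $\Delta$, where $\Delta\ge1$, then a polynomial of complexity $\ll\Delta^{1/(d-k)}$ vanishes on $S$.
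\end{lemma}

\begin{proof}
Put $R=\binom{D+d}{d}\le2^{dD}$ and $h=h_S(D)$. Vanishing on $S$ imposes a linear system of rank $h$ on the $R$ coefficients of a polynomial of degree at most $D$. This system is equivalent to $h$ of its equations, whose coefficients are integers bounded by $N^D$. Siegel's lemma \cite[Lemma 2.9.1]{BG} gives a nonzero integer solution bounded by $(RN^D)^{h/(R-h)}\le RN^D\le N^{(d+1)D}$. The last assertion follows from \eqref{chardin}, on taking $D$ to be a large multiple of $\Delta^{1/(d-k)}$.
\end{proof}

The second is the form of the determinant method that we need.

\begin{lemma}
\label{det}
Let $T\subseteq\Z^n\cap[-N^2,N^2]^n$ with $n\le d$. Let $f_1,\ldots,f_R$ be monomials of degree at most $D$ that are linearly independent as functions on $T$. Suppose that for each $p$ in a set $\mathcal{Q}$ of primes there are an integer $t_p\ge1$ and at most $R/2$ functions $T\to\Z_p$, such that every $f_i$ is congruent mod $p^{t_p}$ on $T$ to a $\Z_p$-linear combination of these functions. Then
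$$\sum_{p\in\mathcal{Q}}t_p\log p\le6DL.$$
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_R\in T$ so that the integer matrix $A=(f_i(z_j))$ is nonsingular. As $\log R\le dD\le DL$, we have
$$\log|\det A|\le R(2DL+\log R)\le3RDL.$$
For $p\in\mathcal{Q}$ we can write $A=A_0+p^{t_p}A_1$ over $\Z_p$, with $A_0$ of rank at most $R/2$. When the determinant is expanded by multilinearity in the rows, every nonzero term takes at least $R/2$ rows from $p^{t_p}A_1$. The $p$-adic valuation of $\det A$ is therefore at least $t_pR/2$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

Put $r=\alpha(2Q)^{\kappa}$, and let $D$ be the least positive integer with $\binom{D+d}{d}\ge4r$. Then $D\ll\tau^{\kappa/d}L^{\kappa/(d-\kappa)}$. By Lemma \ref{siegel} it suffices to show that $h_S(D)<2r$ when $\tau$ is large.

If this fails, there are $R\ge2r$ monomials of degree at most $D$ that are linearly independent on $S$. For a prime $p\in[Q,2Q]$, each of them is congruent mod $p$ to a combination of the indicator functions of the classes occupied by $S$, and there are at most $r$ such classes. Lemma \ref{det} with $t_p=1$ gives
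$$\tau L^{\frac{d}{d-\kappa}}\ll\sum_{Q\le p\le2Q}\log p\le6DL\ll\tau^{\kappa/d}L^{\frac{d}{d-\kappa}},$$
with constants independent of $\tau\ge1$. Since $\kappa<d$, this is false for large $\tau$. \qed

\begin{corollary}
\label{dimension}
A set $S\subseteq[N]^d$ satisfying \eqref{hyp} lies on an algebraic set of dimension at most $k=\lfloor\kappa\rfloor$, defined by at most $2^d$ polynomials of complexity $\ll L^{\kappa/(k+1-\kappa)}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{all} to the projection of $S$ to each set of $k+1$ coordinates. On any component of the common zero set of the resulting polynomials, no $k+1$ coordinates are algebraically independent.
\end{proof}

\section{The proof of Theorem \ref{structure}}
\label{pfstructure}

\subsection{A larger sieve on hypersurfaces}

Let $1\le k<d$, and write the points of $\CC^{k+1}$ as $y=(y_0,y')$ with $y'=(y_1,\ldots,y_k)$. We call a polynomial $F(y)$ of degree $\delta\ge1$ \emph{regular} if the monomial $y_0^{\delta}$ occurs in it. For squarefree $F$, we call a set $T\subseteq Z(F)$ \emph{$D$-dense} if it consists of integer points of $[-N^2,N^2]^{k+1}$ and every polynomial of degree at most $D$ vanishing on $T$ is a multiple of $F$.

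Given a large $U$, let $w$ be the probability measure on the primes of $(U,U^2]$ with $w(p)$ proportional to $(\log p)/p$. By Mertens' estimate,
\begin{equation}
\label{weight}
w(p)\le\frac{2\log p}{p\log U}\le\frac2U.
\end{equation}
The weight of a set of primes is its measure under $w$.

We first show that a hypersurface with a dense set of small points has few primes of bad reduction.

\begin{lemma}
\label{good}
There is $C_0=C_0(d)\ge d+3$ with the following property. Let $F$ be squarefree and regular of degree $\delta$, suppose that $Z(F)$ has a $\delta$-dense subset, and let $U\ge(\delta L)^{C_0}$. Then $F$ can be scaled to be a primitive integer polynomial, and every prime $p\in(U,U^2]$ outside a set of weight at most $1/8$ satisfies the following.
\begin{enumerate}[(i)]
\item The coefficient of $y_0^{\delta}$ in $F$ is not divisible by $p$.
\item The common zeros of $F$ and $\partial F/\partial y_0$ in $\F_p^{k+1}$ lie above a set $\mathcal{E}_p\subseteq\F_p^k$ of at most $\delta^2p^{k-1}$ values of $y'$.
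\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials of degree at most $\delta$ vanishing on the dense set are the scalar multiples of $F$. They are the solutions of a linear system in at most $(\delta+1)^d$ unknowns with integer coefficients bounded by $N^{2\delta}$. By Cramer's rule, $F$ is proportional to a primitive integer polynomial with coefficients bounded by $\exp((\delta L)^{O(1)})$.

Let $G(y')$ be the resultant of $F$ and $\partial F/\partial y_0$ with respect to $y_0$. It is nonzero because $F$ is squarefree and regular. It has degree at most $\delta^2$, and its coefficients are again bounded by $\exp((\delta L)^{O(1)})$. Discard the primes that divide the coefficient of $y_0^{\delta}$ in $F$ or one fixed nonzero coefficient of $G$. There are at most $(\delta L)^{O(1)}$ of them, so by \eqref{weight} their weight is at most $1/8$ if $C_0$ is large. For the other primes we take $\mathcal{E}_p$ to be the zero set of $G$ mod $p$.
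\end{proof}

We say that the primes satisfying (i) and (ii) are \emph{good} for $F$. The next proposition is the main estimate of the paper.

\begin{proposition}
\label{sieve}
There is $c=c(d)>0$ with the following property. Let $F$ be irreducible and regular of degree $\delta$, let $(\delta L)^{C_0}\le U\le N$, and let $T\subseteq Z(F)$ be $U^3$-dense. Then
$$\nu_p(T)\ge c\,\delta\left(\frac{\log U}{L}\right)^kp^k$$
for a set of primes $p\in(U,U^2]$ of weight at least $3/4$.
\end{proposition}

\begin{proof}
Put $\lambda=c\delta(\log U/L)^k$, with $c\le1/4$ to be chosen. Let $\mathcal{Q}$ be the set of good primes in $(U,U^2]$ for which $\nu_p(T)<\lambda p^k$. By Lemma \ref{good} it suffices to show that $w(\mathcal{Q})\le1/8$.

Let $D=\lfloor U^3\rfloor$. Consider the monomials of degree less than $\delta$ in $y_0$ and at most $D/2k$ in each of the other variables. They have degree at most $D$, and their number $R$ is at least $\delta(D/2k)^k$. No nontrivial combination of them is a multiple of $F$, so they are linearly independent on $T$.

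Fix $p\in\mathcal{Q}$ and an integer $t\ge1$. We claim that, mod $p^t$, all integer polynomials restricted to $T$ are $\Z_p$-linear combinations of at most
\begin{equation}
\label{count}
\big(\nu_p(T)+\delta^3p^{k-1}\big)t^k
\end{equation}
fixed functions. We split $T$ into parts and use functions supported on a single part.

First consider a residue class occupied by $T$ that does not lie above $\mathcal{E}_p$, and choose $z\in T$ in this class. Then $\partial F/\partial y_0$ is a $p$-adic unit at $z$. By the implicit function theorem and Hensel's lemma, there is a power series $\psi$ over $\Z_p$ such that $y_0=\psi(y'-z')$ for every $y\in T$ in the class. Since $p$ divides $y'-z'$, every integer polynomial agrees mod $p^t$ on this part of $T$ with a polynomial of degree less than $t$ in $y'$. So $t^k$ functions suffice for each such class.

Next consider the points of $T$ above a given element of $\mathcal{E}_p$. By (i) we may divide by $F$ over $\Z_p$, which reduces the degree in $y_0$ below $\delta$. We then expand in $y'$ about an integer representative of the given element and drop the terms of degree at least $t$. So $\delta t^k$ functions suffice for each element of $\mathcal{E}_p$. Together with (ii), this proves the claim.

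Since $p>(\delta L)^{C_0}$ and $N$ is large, we have $\delta^3p^{k-1}\le\lambda p^k$, and \eqref{count} is at most $2\lambda(pt)^k$. This is at most $R/2$ for
$$t=t_p=\lfloor H/p\rfloor,\qquad\text{where}\quad H=\frac{DL}{2k(4c)^{1/k}\log U}.$$
As $H\ge D/2k\ge U^2\ge p$, we have $t_p\ge1$ and $t_p\ge H/2p$. Now \eqref{weight} and Lemma \ref{det} give
$$w(\mathcal{Q})\le\frac{2}{\log U}\sum_{p\in\mathcal{Q}}\frac{\log p}{p}\le\frac{24DL}{H\log U}=48k(4c)^{1/k},$$
which is at most $1/8$ for small $c$.
\end{proof}

\subsection{Choosing coordinates}

To apply Proposition \ref{sieve} we project to hypersurfaces, keeping both the degrees and the sizes of the points under control. Part (b) of the next lemma is needed only in Section \ref{pfsize}.

\begin{lemma}
\label{project}
Let $W_1,\ldots,W_s\subseteq\CC^d$ be distinct irreducible varieties of dimension $k$ and degrees $\delta_i$, and let $\Delta\ge2$ satisfy $\sum_i\delta_i\le\Delta$. There is a linear map $\pi:\CC^d\to\CC^{k+1}$, with integer coefficients of size at most $\Delta^{O(1)}$, such that the following hold.
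\begin{enumerate}[(a)]
\item The map $\pi$ is at most $\delta_i$-to-one on $W_i$, and $\pi(W_i)=Z(F_i)$, where the $F_i$ are pairwise nonproportional, irreducible and regular of degree $\delta_i$.
\item For each $i$ and $1\le j\le k$ there is a nonzero polynomial $\Psi_{ij}$ of degree at most $\Delta^3$ in the $k-1$ variables other than $y_0,y_j$, such that whenever these are given a value $b$ with $\Psi_{ij}(b)\neq0$, the polynomial $F_i$ remains irreducible in $y_0,y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a nonzero polynomial of degree at most $E$ is nonzero at some integer point with coordinates in $[0,E]$.

The part at infinity of $\bigcup_iW_i$ is a projective algebraic set of dimension $k-1$ and degree at most $\Delta$. Choose linear forms $\ell_1,\ldots,\ell_k$ with no common zero on it. This can be done one form at a time, each form being nonzero at a chosen point of each of the at most $\Delta$ components left by the previous ones, so the coefficients can be taken to be integers in $[0,\Delta]$. The map $\ell=(\ell_1,\ldots,\ell_k)$ is then finite of degree $\delta_i$ on $W_i$. Its fibres in $W_i$ have at most $\delta_i$ points, and a general fibre meets the $W_i$ in disjoint sets of exactly $\delta_i$ points.

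Fix one such fibre, over $b_0$ say. Choose a linear form $\ell_0$ with integer coefficients in $[0,\Delta^2]$ that separates these $\sum_i\delta_i$ points, and put $\pi_0=(\ell_0,\ell)$. Each $\pi_0(W_i)$ is an irreducible hypersurface of degree at most $\delta_i$. These hypersurfaces meet the line $y'=b_0$ in disjoint sets of exactly $\delta_i$ points. Hence they are distinct, and they are defined by irreducible polynomials $G_i$ of degree exactly $\delta_i$.

By Bertini's theorem, for general $z,u,v\in\CC^{k+1}$ the polynomial $(\xi,\zeta)\mapsto G_i(z+\xi u+\zeta v)$ is irreducible of degree $\delta_i$. A theorem of Ruppert \cite{Ru} states that the reducible ternary forms of degree $\delta\ge2$ over $\CC$ are the common zeros of a family of forms of degree $\delta^2-1$ in their coefficients. So there is a nonzero polynomial $\Psi_i(z,u,v)$, of degree at most $\delta_i^3$, whose nonvanishing implies that this plane section is irreducible. (For $\delta_i=1$ take the linear part of $G_i$ evaluated at $u$.)

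Choose linearly independent $e_0,\ldots,e_k\in\Z^{k+1}$ of size at most $\Delta^{O(1)}$, such that the leading form of each $G_i$ is nonzero at $e_0$ and no $\Psi_i(\cdot,e_0,e_j)$ with $j\ge1$ vanishes identically. Let $A$ be the matrix with these columns and let $q=\det A$. Then $\pi=qA^{-1}\pi_0$ and $F_i(y)=G_i(Ay/q)$ satisfy (a). For (b), we obtain $\Psi_{ij}$ from $\Psi_i(Ay/q,e_0,e_j)$ by giving $y_0$ and $y_j$ values for which this polynomial remains nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
\label{setup}

By Corollary \ref{dimension} and B\'ezout's inequality, $S$ lies on an algebraic set $W$ of dimension at most $k$ and degree at most $\Delta=L^{d2^d}$. Let $W_1,\ldots,W_s$ be the $k$-dimensional components of $W$, and take $\delta_i$, $\pi$ and $F_i$ from Lemma \ref{project}. Put
$$T_i=\pi(S\cap W_i)\subseteq Z(F_i).$$
These sets consist of integer points of $[-N',N']^{k+1}$, for an integer $N'$ with $N\le N'\le NL^{O(1)}\le N^2$.

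Suppose that $T_i$ is not $D$-dense. Then some polynomial $G$ of degree at most $D$ vanishes on $T_i$ but not on $Z(F_i)$, and $S\cap W_i$ lies on $Z_i=W_i\cap Z(G\circ\pi)$. Thus
\begin{equation}
\label{notdense}
S\cap W_i\subseteq Z_i,\qquad\dim Z_i\le k-1,\qquad\deg Z_i\le\delta_iD.
\end{equation}

The dense sets $T_i$ share few residue classes, so lower bounds for the numbers $\nu_p(T_i)$ can be added.

\begin{lemma}
\label{add}
Let $U\ge(\Delta L)^{C_0}$ and $\mu>0$. Let $I$ be a set of indices such that, for each $i\in I$, the set $T_i$ is $\Delta$-dense and $\nu_p(T_i)\ge\mu\delta_ip^k$ for a set of primes of weight at least $1/4$. Then $\sum_{i\in I}\delta_i\le8(\alpha+1)/\mu$.
\end{lemma}

\begin{proof}
We may assume that $I$ is nonempty. By Lemma \ref{good} we may scale each $F_i$ with $i\in I$ to be a primitive integer polynomial. Their product $F$ is primitive, squarefree and regular, and $\bigcup_{i\in I}T_i$ is $\Delta$-dense in $Z(F)$. Let $p$ be good for $F$. A class occupied by two of the $T_i$ is a common zero of $F$ and $\partial F/\partial y_0$, so it lies above $\mathcal{E}_p$. Above each element of $\mathcal{E}_p$, the set $T_i$ occupies at most $\delta_i$ classes. Since $\pi$ has integer coefficients, it follows that
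$$\sum_{i\in I}\nu_p(T_i)\le\nu_p(S)+\Delta^3p^{k-1}\le(\alpha+1)p^k.$$
Multiply by $w(p)/p^k$ and sum over the good primes. As the other primes have weight at most $1/8$, each $i\in I$ contributes at least $\mu\delta_i/8$ to the left side.
\end{proof}

Proposition \ref{sieve} and Lemma \ref{add} show that, whenever $(\Delta L)^{C_0}\le U\le N$,
\begin{equation}
\label{total}
\sum_{i:\ T_i\text{ is }U^3\text{-dense}}\delta_i\ll\left(\frac{L}{\log U}\right)^k.
\end{equation}
We take $U=X^{1/4}$, which is allowed if $C$ is large. Let $V$ be the union of the $W_i$ counted in \eqref{total}. Let $Z$ be the union of the lower-dimensional components of $W$ and, for the remaining indices $i$, of the sets $Z_i$ given by \eqref{notdense} with $D=U^3$. Then $S\subseteq V\cup Z$, $\dim Z\le k-1$ and $\deg Z\le\Delta U^3\le X$, while $\deg V\ll(L/\log X)^k$. Lemma \ref{siegel}, applied to $S\cap V$, supplies the polynomial. \qed

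\section{The proof of Theorem \ref{size}}
\label{pfsize}

For $k=1$ the result is contained in Theorem \ref{structure}, so we assume $k\ge2$. We will apply Proposition \ref{sieve} to a single plane section of each hypersurface $Z(F_i)$. This section should not occupy much more than its share of the classes of $T_i$. The following moment estimate shows that very few sections fail this requirement.

\begin{lemma}
\label{moment}
Let $L^4\le U\le N^{1/10}$ and $N'\ge N$. For each prime $p\in(U,U^2]$ let $\mathcal{B}_p\subseteq\F_p^{k-1}$ have density at most $1/4$. Then the proportion of integer points $b\in[-N',N']^{k-1}$ for which
$$w(\{p: b\bmod p\in\mathcal{B}_p\})\ge1/2$$
is $O(N^{-1/32})$.
\end{lemma}

\begin{proof}
Let $f_p$ be the indicator function of $\mathcal{B}_p$ minus its density, and put $f=\sum_pw(p)f_p$. The points in question have $f(b)\ge1/4$. Let $r$ be the largest even integer with $U^{2r}\le N^{1/2}$. Then $2\le r\le L$ and $N^{1/8}\le U^r\le N^{1/4}$.

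We expand the mean of $f^r$ over the cube. Each product $f_{p_1}\cdots f_{p_r}$ is bounded by $1$ and has period at most $N^{1/2}$, so its mean over the cube is within $O(N^{-1/2})$ of its mean over a period. By the Chinese remainder theorem the latter is zero unless every prime occurs at least twice. In that case at least $r/2$ of the $p_i$ repeat an earlier one. By \eqref{weight}, the total weight $\sum w(p_1)\cdots w(p_r)$ of such tuples is at most $2^r(2r/U)^{r/2}$. Markov's inequality bounds the proportion by
$$(128r/U)^{r/2}+O(4^rN^{-1/2})\le U^{-r/4}+O(N^{-1/4})\ll N^{-1/32},$$
where we used $128r\le U^{1/2}$ and $4^r\le U^r$.
\end{proof}

We keep the notation of \S\ref{setup}, but now take $U=X^{1/10}$, so that $U\ge(\Delta L)^{C_0}$ if $C$ is large. Call an index $i$ \emph{large} if
$$|S\cap W_i|\ge N^{k-1}X^{1/2}.$$
The components of $W$ that are lower-dimensional or whose index is not large contain in total at most $\Delta N^{k-1}X^{1/2}\le N^{k-1}X$ points of $S$. In view of Lemma \ref{siegel}, it remains to prove that
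\begin{equation}
\label{goal}
\sum_{i\text{ large}}\delta_i\ll\frac{L}{\log X}.
\end{equation}

Let $i$ be large. By \eqref{notdense} the set $T_i$ is $\Delta$-dense, since otherwise $|S\cap W_i|\le\Delta^2N^{k-1}$. Let $T_i'\subseteq\Z^k$ be the projection of $T_i$ to the coordinates $y'$. By Lemma \ref{project}(a),
\begin{equation}
\label{Tsize}
|T_i'|\ge\Delta^{-2}N^{k-1}X^{1/2}.
\end{equation}
We prune $T_i'$ as follows. As long as some axis-parallel line contains at least one but fewer than $N^{1/40}$ of the remaining points, we delete the points on that line. There are two possible outcomes.

\medskip
\noindent\emph{Case 1: a nonempty set $T''$ survives.} No nonzero polynomial of degree less than $N^{1/40}$ vanishes on $T''$. Indeed, take one of least degree. It vanishes identically on every axis-parallel line meeting $T''$, so its partial derivatives vanish on $T''$. They are then zero by minimality, and the polynomial is a nonzero constant, which is absurd.

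Put $U_0=N^{1/160}$. Suppose that a polynomial $G$ of degree at most $U_0^3$ vanishes on $T_i$ and is not a multiple of $F_i$. Then the resultant of $F_i$ and $G$ with respect to $y_0$ is nonzero, vanishes on $T''$, and has degree at most $\Delta U_0^3<N^{1/40}$. We have just excluded this, so $T_i$ is $U_0^3$-dense. By \eqref{total}, applied with $U_0$, the indices in this case contribute $O(1)$ to \eqref{goal}.

\medskip
\noindent\emph{Case 2: every point is deleted.} For some $j$, at least $|T_i'|/k$ points are deleted along lines parallel to the $y_j$-axis. These lines are indexed by integer points $b\in[-N',N']^{k-1}$, and each is used at most once. Call $b$ \emph{rich} if its line contains more than $\Delta U^3$ points of $T_i'$. By \eqref{Tsize}, if $C$ is large the lines that are not rich account for at most
$$\Delta U^3(2N'+1)^{k-1}\le L^{O(1)}N^{k-1}X^{3/10}\le|T_i'|/2k$$
points. Each deletion removes fewer than $N^{1/40}$ points, so the number of rich $b$ is at least $|T_i'|/(2kN^{1/40})\ge N^{k-1-1/40}$.

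For $p\in(U,U^2]$, group the classes occupied by $T_i$ according to their $k-1$ coordinates other than $y_0,y_j$. Let $\mathcal{B}_p\subseteq\F_p^{k-1}$ be the set of values of these coordinates whose group has more than $4\nu_p(T_i)/p^{k-1}$ members. It has density at most $1/4$. Lemma \ref{moment} excludes at most $L^{O(1)}N^{k-1-1/32}$ values of $b$, and the polynomial $\Psi_{ij}$ of Lemma \ref{project} vanishes for at most $L^{O(1)}N^{k-2}$ values. Hence there is a rich $b$ with
$$\Psi_{ij}(b)\ne0\qquad\text{and}\qquad w(\{p:b\bmod p\in\mathcal{B}_p\})<1/2.$$

Let $T_{i,b}\subseteq\Z^2$ be the section of $T_i$ above $b$, with coordinates $y_0,y_j$. It has more than $\delta_iU^3$ points, and it lies on the zero set of an irreducible regular polynomial of degree $\delta_i$. By B\'ezout's theorem it is $U^3$-dense in this curve. Proposition \ref{sieve}, applied with $k=1$, gives
$$\nu_p(T_{i,b})\ge c\,\delta_i\frac{\log U}{L}\,p$$
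for a set of primes of weight at least $3/4$. By the choice of $b$, we also have $\nu_p(T_{i,b})\le4\nu_p(T_i)/p^{k-1}$ for a set of primes of weight at least $1/2$. Therefore
$$\nu_p(T_i)\ge\frac{c\log U}{4L}\,\delta_ip^k$$
for a set of primes of weight at least $1/4$. By Lemma \ref{add}, the indices in this case contribute $O(L/\log U)$ to \eqref{goal}.

\medskip
Since $\log U=\frac1{10}\log X$ and $X\le N$, the two cases together give \eqref{goal}, and Theorem \ref{size} follows. \qed

\end{document}
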